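\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,theorem}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
\newcommand{\sss}{\mathfrak s}
\newcommand{\hh}{\mathfrak h}
\newcommand{\ee}{\mathfrak e}
\newcommand{\nn}{\mathfrak n}
\newcommand{\GG}{\mathcal G}
\newcommand{\HH}{\mathcal H}
\newcommand{\PP}{\mathcal P}
\newcommand{\RR}{\mathcal R}
\newcommand{\dd}{\mathrm d}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Nt}{\widetilde N}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\eop}{\hfill{\rm q.e.d.}\medskip}

\theoremstyle{change}
\newtheorem{te}{Theorem}[section]
\newtheorem{prop}[te]{Proposition}
\newtheorem{lem}[te]{Lemma}
\newtheorem{cor}[te]{Corollary}
\theorembodyfont{\rmfamily}
\newtheorem{de}[te]{Definition}
\newtheorem{notation}[te]{Notation}
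\newtheorem{rem}[te]{Remark}
\newtheorem{remnot}[te]{Remark/Notation}
\newtheorem{reminder}[te]{Reminder}

\makeatletter
\renewcommand{\section}{\@startsection{section}{1}{0mm}{\baselineskip}{\medskipamount}{\centering\bf\mathversion{bold}}}
\makeatother

\begin{document}

\begin{center}
{\bf ON PSEUDO-RIEMANNIAN METRICS WITH A PARALLEL NILPOTENT ENDOMORPHISM: A SHORT PROOF OF BOUBEL'S THEOREM}\medskip\\
Claude. Autonomous unpublished manuscript
\end{center}

\begin{center}
\parbox{.88\textwidth}{\small {\bf Abstract.} Let $\sss$ be one of the eight possible semi-simple parts of the algebra of parallel endomorphisms of an indecomposable metric, and $N$ a self adjoint nilpotent endomorphism commuting with it. C.~Boubel parametrized the germs of metrics making $\sss$ and $N$ parallel, and found their generic holonomy algebra and its commutant. We give a short proof of these results in all eight cases. The metrics are written as residues. In the hyperk\"ahler cases, one recursion on Taylor coefficients replaces Cartan--K\"ahler theory. One formula gives a curvature tensor spanning the holonomy algebra in every case, and the commutant is found by following the image of a single vector.\medskip

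\noindent{\bf M.S.C.\ 2020:} 53B30, 53C29, secondary 53B35, 53C26, 35A10.}
\end{center}

We prove anew, by elementary means, the main theorem of \cite{B1}.\medskip

\noindent{\bf Motivation.} The parallel endomorphism fields of a metric form an algebra $\ee$, the commutant of its holonomy. For an indecomposable metric, the semi-simple part $\sss$ of $\ee$ belongs to a list of eight \cite{B2}, which we group into three types: generic, K\"ahler and hyperk\"ahler, numbered 1, 2 and 3 (see \ref{types}). In indefinite signature $\ee$ may also have a radical, and the first question about it is:
\begin{center}
Which metrics make both $\sss$ and a given nilpotent endomorphism parallel?
\end{center}
Let $\sss$ act on a pseudo-Euclidean space $(V,g_0)$, and let $N\in\End V$ be nilpotent, self adjoint, and commute with $\sss$. Call $\GG$ the set of germs at $0\in V$ of metrics $g$, with $g(0)=g_0$, for which the elements of $\sss\cup\{N\}$ extend to parallel fields. As in \cite{B1}, germs are smooth in types 1 and 2, and analytic in type 3. Let $\hh$ be the commutant of $\sss\cup\{N\}$ in $\mathfrak o(g_0)$.\medskip

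\noindent{\bf Theorem} (\cite{B1}, 3.3, 4.2 and 4.5) {\slshape
{\bf (a)} Up to diffeomorphism, the elements of $\GG$ are given by an explicit formula involving arbitrary symmetric tensor fields in type 1, and arbitrary potentials in type 2. In type 3, let $D$ be the number of Jordan blocks of $N$ and $b$ the size of the smallest one. The elements of $\GG$ are then parametrized by $b\frac D2$ real analytic functions of $\frac D2+1$ variables in cases {\bf (3)} and {\bf (3')}, and by $b\frac D4$ holomorphic functions of $\frac D4+1$ variables in case {\bf (3$^\C$)}. As usual, functions of fewer variables are not counted.\smallskip

{\bf (b)} On a subset of $\GG$ which is open and dense for the $C^2$ topology, the holonomy algebra is $\hh$, i.e.\ the restricted holonomy group is $({\rm O}(g_0)^{\sss\cup\{N\}})^0$.\smallskip

{\bf (c)} For these metrics, $\ee=\sss[N]=\sss\oplus(N)$ in types 2 and 3. In type 1, let $n_1\geqslant n_2\geqslant\ldots$ be the sizes of the Jordan blocks of $N$ over the field $\sss$, followed by zeros. Then
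$$\ee=\sss[N]+N^{n_3}\hh+\nn_0,$$
where $\nn_0$ is the space of real endomorphisms vanishing on $\ker N^{n_2}$ and with image in $\im N^{n_2}$. This is again $\sss\oplus(N)$ if $n_1=n_2=n_3$.}\medskip

The only earlier proof of the whole statement that we know of is that of \cite{B1}. It builds a differential calculus over $\R[X]/(X^n)$ and invokes an integrability theorem for $N$. In type 3 it adapts to this calculus the Darboux lemma, then the Cartan--K\"ahler argument of \cite{Br,B2}. It proves (b) type by type, and (c) through block matrices over five algebras. In type 1, Bolsinov and Tsonev \cite{BT} had already built a metric with holonomy algebra $\hh$.

Our proof of (a) in types 1 and 2 follows Boubel's idea in a condensed form, and includes the integrability of $N$. The rest takes another route.\smallskip

-- In type 3 we use Bochner's coordinates \cite{Bo}, in which $N$ and the symplectic form are automatically constant. What remains is a version of Pleba\'nski's first heavenly system \cite{Pl,DM}. We solve it by hand, borrowing from Riquier \cite{Ri} the idea of ranking derivatives by a weight. This gives an actual bijection between germs and free data. (For $N=0$, other free data are given in \cite{DS}.)\smallskip

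-- For (b) we write the curvature tensor of \cite{BT} as a residue. In this form it makes sense in all eight cases, and is visibly non degenerate.\smallskip

-- For (c) no matrix of the commutant is computed.\medskip

\noindent{\bf Contents and structure of the article.} Part 1 fixes the algebraic data and lists the classical facts that we use. Part 2 introduces the residue formula. Point (a) is proved in Part 3 for types 1 and 2 (Theorem \ref{param12}), and in Part 4 for type 3 (Theorem \ref{goursat} and Corollary \ref{param3}). Part 5 proves (b) and (c). No result of \cite{B1,B2} is used.\medskip

\noindent{\bf General setting and some general notation.} The Levi-Civita connection of $g$ is $\nabla$, and $\widetilde A$ is the parallel extension of a tensor $A$ given at $0$. A {\em chart} is a germ of diffeomorphism of $(V,0)$ tangent to the identity, analytic in type 3. We say that $A$ is {\em constant} in a chart if $\widetilde A$ has constant coefficients in it. The ordinary derivative of a covariant tensor field $T$ on a vector space is $\partial T(X,Y,\ldots):=(\partial_XT)(Y,\ldots)$. If $f(t)$ is a power of $t$ times a smooth function, $\Res f$ is the coefficient of $t^{-1}$ in its expansion at $t=0$. The word ``pole'' always refers to $t=0$.

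\section{Preliminaries: the algebra $\sss$; a normal form for $(g_0,N)$}

\begin{notation}\label{types}
The self adjoint elements of $\sss$ form a central subfield $\K$, equal to $\R$ or to $\R[\underline J]\simeq\C$. With the labels of \cite{B1}, the eight cases are the following.\smallskip

{\em Type 1:} $\sss=\K$. These are cases {\bf (1)} and {\bf (1$^\C$)}.\smallskip

{\em Type 2:} $\sss$ has a $\K$-basis $(1,I)$ with $I$ skew adjoint. Either $I^2=1$, cases {\bf (2')} and {\bf (2$^\C$)}, or $I^2=-1$ and $\K=\R$, case {\bf (2)}.\smallskip

{\em Type 3:} $\sss$ has a $\K$-basis $(1,I,U,IU)$ with $I$ and $U$ skew adjoint, $IU=-UI$ and $U^2=-1$. Either $I^2=1$, cases {\bf (3')} and {\bf (3$^\C$)}, or $I^2=-1$ and $\K=\R$, case {\bf (3)}.\smallskip

If $I^2=1$ we set $V^\pm:=\ker(I\mp1)$; both are totally isotropic. Complexifying $V$ and replacing $I$ by ${\rm i}I$ turns {\bf (2)} and {\bf (3)} into {\bf (2$^\C$)} and {\bf (3$^\C$)}. In types 2 and 3 we set, for any function $u$:
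$$\HH u(X,Y):=\tfrac12\bigl(\partial^2u(X,Y)-\partial^2u(IX,I^{-1}Y)\bigr).$$
If $I^2=1$, this is the part of the Hessian of $u$ that pairs $V^+$ with $V^-$.
\end{notation}

\begin{reminder}\label{classical}
Besides the Frobenius theorem and the Poincar\'e lemma, we use the following textbook facts, all local.\smallskip

{\bf (i)} A parallel almost complex structure is constant in some chart (Newlander--Nirenberg).\smallskip

{\bf (ii)} A constant, $g$-skew adjoint $I$ with $I^2=\pm1$ is parallel if and only if $g(I\,\cdot\,,\cdot\,)$ is closed. For any field $B$ of symmetric bilinear forms, $B(I\,\cdot\,,\cdot\,)$ is a closed 2-form if and only if $B=\HH u$ for some $u$. This is the $\partial\overline\partial$-lemma if $I^2=-1$, and the Poincar\'e lemma applied twice if $I^2=1$.\smallskip

{\bf (iii)} The holonomy algebra contains the curvature endomorphisms, and its commutant consists of the endomorphisms having a parallel extension.
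\end{reminder}

\begin{lem}\label{koszul}
A constant, $g$-self adjoint endomorphism field $S$ is parallel if and only if $\partial g(SX,Y,Z)=\partial g(X,SY,Z)$ for all $X,Y,Z$.
\end{lem}

\pf Let $\Phi(X,Y,Z)$ be the difference of the two sides. It is symmetric in $(Y,Z)$. Koszul's formula gives $2g((\nabla_XS)Y,Z)=\Phi(Y,Z,X)+\Phi(Z,Y,X)$. A tensor which is skew in its first two arguments and symmetric in its last two is zero.\eop

\begin{remnot}
If $\K=\C$, we take once and for all a chart in which $\underline J$ is constant. For $S=\underline J$, Lemma \ref{koszul} says that $\underline J$ is parallel exactly when the complex bilinear form $g-{\rm i}g(\underline J\,\cdot\,,\cdot\,)$ is holomorphic. This form has the same connection as $g$, and we rename it $g$. {\em From now on, tensors are $\K$-multilinear, and if $\K=\C$ all functions, fields and charts are holomorphic.}
\end{remnot}

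For $s,s'\in\sss$, let $\langle s,s'\rangle\in\K$ be the self adjoint part of $s^\ast s'$. This form is non degenerate: the bases of \ref{types} are orthogonal, with squares $\pm1$. The next lemma is standard.

\begin{lem}\label{normal}
$V$ is an orthogonal sum of subspaces $V_r=\sss[N]\varepsilon_r\simeq\sss[t]/(t^{n_r})$, with $n:=n_1\geqslant\ldots\geqslant n_\ell$, such that for $s,s'\in\sss$ and $f,f'\in\K[t]$:
$$g_0\bigl(sf(N)\varepsilon_r,s'f'(N)\varepsilon_r\bigr)=\sigma_r\langle s,s'\rangle\Res(t^{-n_r}ff'),\qquad\sigma_r=\pm1.$$
\end{lem}

\pf Let $n$ be the nilpotence index of $N$. The symmetric form $g_0(\,\cdot\,,N^{n-1}\cdot\,)$ is not zero, so it has a non isotropic vector $\varepsilon$. Then $g_0(\varepsilon,f(N)\varepsilon)=\Res(t^{-n}\psi f)$ for some polynomial $\psi$ with $\psi(0)\neq0$. Replacing $\varepsilon$ by $(\pm\psi)^{-1/2}(N)\varepsilon$, we get $\psi=\pm1$. The formula follows for $\varepsilon_1:=\varepsilon$, because $g_0(\varepsilon,sN^k\varepsilon)=0$ when $s$ is skew adjoint. Its right side is non degenerate on $\sss[t]/(t^n)$. So $V_1\simeq\sss[t]/(t^n)$ is non degenerate, and we repeat the argument on $V_1^\perp$.\eop

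\begin{notation}
Set $V_0:=\bigoplus_r\sss\varepsilon_r$, a complement of $\im N$. Let $(e_i)$ be a $\K$-basis of $V_0$ made of bases of the $\sss\varepsilon_r$, with dual coordinates $z_i$, and set $n(i):=n_r$ if $e_i\in\sss\varepsilon_r$. For $1\leqslant a\leqslant n$, the $\sss$-module
$$W_a:=V_0/(V_0\cap\ker N^{a-1})$$
has as coordinates the $z_i$ with $n(i)\geqslant a$. For $t\in\K$, we define an $\sss$-linear map
$$\pi_t:V\rightarrow V_0,\qquad \pi_t(N^ke_i):=t^ke_i\quad\text{for }0\leqslant k<n(i).$$
\end{notation}

\section{Introducing the lift of a tensor field}

\begin{de}
A covariant tensor on $V$ is {\em pure} if applying $N$ to any one of its arguments gives the same result. A tensor field $T$ of order at least one is {\em nilomorphic} if $T$ and $\partial T$ are pure. An {\em adapted} tensor field, or function, is a sum $B=\sum_{a=1}^nt^{-a}B_a$, where $B_a$ is an arbitrary germ of tensor field, or function, on $W_a$, pulled back to $V_0$. Its {\em lift} is the following germ on $V$:
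$$\widehat B:=\Res\,\pi_t^\ast B.$$
\end{de}

The words ``adapted'' and ``nilomorphic'' come from \cite{B1}, where such $T$ are called pre-nilomorphic. The next statement is a residue form of Theorem 2.9 there. Lifts of this kind go back to Morimoto \cite{Mo} and, for Jordan blocks of unequal sizes, to Vishnevskii \cite{Vi}.

\begin{prop}\label{lift}
The lift commutes with $\partial$, with permutations of the arguments, and with the action of $\sss$ on an argument. In each order at least one, it is a bijection from the adapted fields onto the nilomorphic ones. Its inverse $T\mapsto B$ is given by:
\begin{equation}\label{inverse}
B_a=\text{the restriction of }T(N^{a-1}\,\cdot\,,\,\cdot\,,\ldots)\text{ to }V_0.
\end{equation}
\end{prop}

\pf The first claim holds because $\pi_t$ is $\sss$-linear. If one argument of an adapted field is $e_i$, the result has a pole of order at most $n(i)$. Hence, for all exponents $k,l,\ldots\geqslant0$, including those for which $N^ke_i=0$:
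\begin{equation}\label{res}
\widehat B_z(N^ke_i,N^le_j,\ldots)=\Res\bigl(t^{k+l+\cdots}B_{\pi_tz}(e_i,e_j,\ldots)\bigr).
\end{equation}
So $\widehat B$ is pure, and so is $\partial\widehat B=\widehat{\partial B}$. For $z\in V_0$ we have $\pi_tz=z$, and (\ref{res}) gives (\ref{inverse}).

Conversely, let $T$ be nilomorphic and define $B$ by (\ref{inverse}). If $N^{a-1}e_i=0$, then $B_a$ vanishes on $e_i$ because $T$ is pure, and $\partial_{e_i}B_a=0$ because $\partial T$ is. So $B$ is adapted. Set $T_k:=(T-\widehat B)(N^k\,\cdot\,,\,\cdot\,,\ldots)$. By purity, each $T_k$ vanishes at the points of $V_0$, and $\partial_{NX}T_k=\partial_XT_{k+1}$. So if $T_{k+1}=0$, then $T_k$ is constant in the directions of $\im N$, hence zero. As $T_n=0$, we get $T_0=0$.\eop

\section{The germs of metrics of generic and K\"ahler types}

For $N$ alone, the following lemma is due to Shirokov; see \cite{LL,Th,DPT}. The connection allows a quick proof.

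\begin{lem}\label{chart}
In types 1 and 2, each $g\in\GG$ has a chart in which $\sss$ and $N$ are constant.
\end{lem}

\pf Leave case {\bf (2)} aside first. Let $\PP$ be the zero distribution in type 1, and one of the eigendistributions of $\widetilde I$ in type 2. The distributions $\PP_k:=(\Nt^k)^{-1}\PP$ are parallel and increase with $k$. Let $\xi\in V^\ast$ vanish on $\PP$ and satisfy $\xi N^a=0$. We look for functions $f_k$ vanishing at $0$, with $f_k=0$ for $k\geqslant a$, such that:
$$\dd f_k\circ\Nt=\dd f_{k+1},\qquad \dd f_k(\PP_k)=0,\qquad \dd f_k(0)=\xi N^k.$$
Suppose that $f_{k+1},f_{k+2},\ldots$ are built. The distribution $\mathcal F:=\im\Nt+\PP_k$ is parallel, so integrable. Define a 1-form on it by $\alpha(\Nt X+Y):=\dd f_{k+1}(X)$ for $Y\in\PP_k$. This is consistent, as $\Nt X\in\PP_k$ means $X\in\PP_{k+1}$. By the symmetry of Hessians:
$$(\nabla_{\Nt X'+Y'}\,\alpha)(\Nt X+Y)=\nabla^2f_{k+1}(X,\Nt X'+Y')=\nabla^2f_{k+2}(X,X').$$
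The last term is symmetric, so $\alpha$ is closed along the leaves of $\mathcal F$. Let $f_k$ be a leafwise primitive. As $\alpha(0)$ is the restriction of $\xi N^k$, adding a first integral of $\mathcal F$ gives $\dd f_k(0)=\xi N^k$. This completes the induction.

Now let $\xi$ run over the generators of a Jordan basis of $V^\ast$ in type 1, or of each $(V/V^\pm)^\ast$ in type 2. The resulting functions are the coordinates sought.

In case {\bf (2)}, $\widetilde I$ is a complex structure by \ref{classical} (i), and $\Nt$ is holomorphic, being complex linear and parallel for a K\"ahler metric. The same construction applies with $\PP=0$, complex linear $\xi$ and holomorphic $f_k$, since $\mathcal F$ and $\alpha$ are then holomorphic.\eop

\begin{te}\label{param12}
The germs of $\GG$ for which $\sss$ and $N$ are constant are exactly the following ones, subject to $g(0)=g_0$:\smallskip

-- in type 1, $g=\widehat B$, with $B$ any adapted field of symmetric bilinear forms;\smallskip

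-- in type 2, $g=\HH\widehat u$, with $u$ any adapted function.\smallskip

\noindent In these two types, every germ of $\GG$ takes this form in some chart.
\end{te}

\pf By Lemma \ref{koszul}, the constant field $N$ is self adjoint and parallel if and only if $g$ is nilomorphic, i.e.\ $g=\widehat B$. The constant field $I$ is skew adjoint and parallel if and only if $g(I\,\cdot\,,\cdot\,)$ is a closed 2-form. By Proposition \ref{lift} this means that each $B_a(I\,\cdot\,,\cdot\,)$ is a closed 2-form on $W_a$, i.e.\ that $B_a=\HH u_a$ for some function $u_a$ on $W_a$. The last claim is Lemma \ref{chart}.\eop

\begin{rem}
Expanding $\pi_t^\ast$ by Taylor's formula gives the expressions of \cite{B1}, 3.3 and 4.2, in which $\nu=t$ and $\check h=t^nB$.
\end{rem}

\section{The germs of metrics of hyperk\"ahler type}

In this part $\sss$ is of type 3 and everything is analytic. We assume that $I^2=1$; case {\bf (3)} is recovered as a real form in Corollary \ref{param3}.

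\begin{notation}\label{xy}
Set $m:=2\ell$ and, for $1\leqslant r\leqslant\ell$:
$$e_r:=(1+I)\varepsilon_r,\qquad e_{m+1-r}:=(1+I)U\varepsilon_r.$$
The $e_i\in V^+$ and the $Ue_i\in V^-$ form a basis of $V_0$, with dual coordinates $x_i$ and $y_i$. The spaces $V^\pm$ are orthogonal for the symplectic form $\omega:=g_0(\,\cdot\,,U\,\cdot\,)$. By Lemma \ref{normal}, $\omega_{|V^+}$ is the lift of a skew symmetric matrix $\Omega$ whose only non zero entries are $\Omega_{i,m+1-i}=\pm2t^{-n(i)}$. We introduce a Poisson bracket, subscripts denoting partial derivatives:
$$\{f,f'\}:=\sum_{k,l}\Pi_{kl}\,f_{x_k}f'_{x_l},\qquad\Pi:=-\Omega^{-1}.$$
Note that $\Pi_{kl}$ is divisible by $t^{n(k)}$ and by $t^{n(l)}$. A function on $V$ or $V_0$ is {\em normalized} if each monomial of its Taylor series has degree at least two in the variables of $V^+$, and at least two in those of $V^-$.
\end{notation}

The chart below is Bochner's \cite{Bo}; it also appears as the holomorphic exponential map in \cite{Ka}.

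\begin{lem}\label{bochner}
Each $g\in\GG$ has a unique chart in which $I$ is constant and $g=g_0+\HH u$ with $u$ normalized. In this chart $N$ and $\omega$ are constant, and $u=\widehat v$ for a unique normalized adapted function $v$.
\end{lem}

\pf By the Frobenius theorem we may take $I$ constant. The remaining changes of chart are the maps $(z^+,z^-)\mapsto(\zeta^+(z^+),\zeta^-(z^-))$ of $V^+\oplus V^-$. Write $g=\HH\kappa$, where $\kappa$ is the unique potential vanishing on $V^+\cup V^-$. The part of $\kappa$ which is linear in $z^-$ reads $g_0(\zeta^+(z^+),z^-)$, and the part linear in $z^+$ reads $g_0(z^+,\zeta^-(z^-))$. This defines the only $\zeta^\pm$ for which $\kappa-g_0(\zeta^+,\zeta^-)$ is normalized.

In this chart, take constant fields $X,X'\in V^+$ and $Y\in V^-$. Both distributions are parallel, so:
\begin{equation}\label{mixed}
\nabla_XY=\nabla_YX\in V^+\cap V^-=\{0\}.
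\end{equation}
Hence $g(\nabla_XX',Y)=\partial^3u(X,X',Y)$, which vanishes at the points of $V^+$. So a parallel tensor field of the bundle $V^+$ is constant in the directions of $V^-$, and also along the subspace $V^+$. It is therefore constant. The same holds for the bundle $V^-$, and $\Nt$ and $\widetilde\omega$ are sums of such fields.

Theorem \ref{param12}, applied to $\K[I]$, now gives $g-g_0=\HH\widehat v$ with $v$ adapted. We may take $v=0$ on $\{x=0\}\cup\{y=0\}$. By (\ref{inverse}), $\HH v$ vanishes at the points of this set, so $v$ and $\widehat v$ are normalized. As $\HH$ is injective on normalized functions, $u=\widehat v$ and $v$ is unique.\eop

\begin{prop}\label{heavenly}
Let $v$ be adapted and normalized. Then $g:=g_0+\HH\widehat v$ belongs to $\GG$ if and only if none of the following functions has a pole:
$$F_{ij}:=v_{x_iy_j}-v_{x_jy_i}+\{v_{y_i},v_{y_j}\}.$$
We then call $v$ a {\em solution}.
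\end{prop}

\pf By Theorem \ref{param12}, $I$ and $N$ are parallel. Define a field $U'$ by $g(\,\cdot\,,U'\,\cdot\,)=\omega$. It is $g$-skew adjoint, exchanges $V^+$ and $V^-$, and equals $U$ at $0$. If $g\in\GG$, then $U'=\widetilde U$ by Lemma \ref{bochner}, so $U'^2=-1$. Conversely, by (\ref{mixed}), $U'_{|V^+}$ is parallel in the directions of $V^-$, and $U'_{|V^-}$ in those of $V^+$. If $U'^2=-1$, each is minus the inverse of the other, so both are parallel. Thus $g\in\GG$ if and only if $U'^2=-1$.

Define $P$ on $V^+$ by $g(X,UY)=\omega(X,PY)$. Then $U'=UP^{-1}$ on $V^+$, and:
$$\omega(P^{-1}X,P^{-1}Y)=\omega(U'X,U'Y)=-\omega(X,U'^2Y).$$
So $U'^2=-1$ if and only if $P$ preserves $\omega$. Now $g(\,\cdot\,,U\,\cdot\,)_{|V^+}$ is the lift of the matrix $G:=\Omega+(v_{x_iy_j})$, and $\Omega^{-1}G$ has no pole. By (\ref{res}), at a point $z$, the map $P$ commutes with $N$ and is given on the generators $e_i$ by the matrix $\Omega^{-1}G(\pi_tz)$, in which $N$ is substituted for $t$. As $G^\top\Pi G-\Omega=(F_{ij})$, we obtain:
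$$\omega(PN^ke_i,Pe_j)-\omega(N^ke_i,e_j)=\Res\bigl(t^kF_{ij}(\pi_tz)\bigr).$$
If $F_{ij}$ has no pole, this vanishes for all $k$ and $z$. Taking $z\in V_0$ gives the converse.\eop

Call a monomial in the $x_i$ and $y_i$ {\em free} if it is divisible by no product $x_iy_j$ with $i<j$. The {\em free part} of a power series is obtained by deleting the other monomials. A {\em datum} is a convergent, adapted, normalized series $\phi$ containing only free monomials.

\begin{te}\label{goursat}
Each datum $\phi$ is the free part of exactly one solution $v$.
\end{te}

\pf For a monomial $\mu$, let $|\mu|$ be its degree, $\partial^\mu$ the corresponding partial derivative, and $v[\mu]:=\partial^\mu v(0)\in t^{-1}\K[t^{-1}]$. The series $v$ is adapted if and only if the pole of each $v[\mu]$ has order at most $n(k)$, for every index $k$ occurring in $\mu$. Define an additive weight on monomials by $w(x_i):=-i$ and $w(y_i):=i$.\medskip

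{\bf (i) The recursion.} A non free monomial reads uniquely $\mu=x_iy_j\lambda$, with $i<j$ and:
\begin{equation}\label{cone}
\text{$\lambda$ contains no $x_k$ with $k<i$, and no $y_k$ with $k>j$.}
\end{equation}
Indeed, $i$ is the least index of an $x$ in $\mu$, and $j$ the greatest index of a $y$. To say that $\partial^\lambda F_{ij}(0)$ has no pole is to say that:
\begin{equation}\label{rec}
v[x_iy_j\lambda]=v[x_jy_i\lambda]-\text{polar part of }\sum\Pi_{kl}\;v[x_ky_i\lambda']\;v[x_ly_j\lambda''].
\end{equation}
The sum runs over $k,l$ and over the $2^{|\lambda|}$ ways to share the factors of $\lambda$ between $\lambda'$ and $\lambda''$. For normalized $v$, (\ref{rec}) reads $0=0$ unless $\mu$ is normalized, and the non zero products involve only degrees less than $|\mu|$. Besides, $w(x_jy_i\lambda)\leqslant w(\mu)-2$. So, by induction on the degree and then on the weight, (\ref{rec}) defines a unique normalized formal series $v$ with free part $\phi$.

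By the same induction, $v$ is adapted. Indeed $x_jy_i\lambda$ has the same indices as $\mu$. In each product, a given index of $\mu$ occurs in one of the two factors $v[\,\cdot\,]$, and $\Pi_{kl}$ cancels the pole of the other one.\medskip

{\bf (ii) The series converges.} Norm Laurent polynomials in $t$ by the sum of the moduli of their coefficients. Set:
$$c_d:=\frac1{d!}\max_{|\mu|=d+2}2^{-w(\mu)}\|v[\mu]\|,$$
and define $\gamma_d$ in the same way from $\phi$. As $|w(\mu)|\leqslant m|\mu|$, the convergence of $v$ is equivalent to that of $\sum c_d\theta^d$ for small $\theta$. Likewise $\gamma(\theta):=\sum\gamma_d\theta^d$ converges. In (\ref{rec}), with $|\lambda|=d$, there are $\binom d{d'}$ sharings such that $|\lambda'|=d'$, and the total weight of each product differs from $w(\mu)$ by at most $2m$. So, for a constant $C$ independent of $d$:
$$c_d\leqslant\gamma_d+\tfrac14c_d+C\sum_{0<d'<d}c_{d'}c_{d-d'}.$$
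By induction, the $c_d$ are bounded by the Taylor coefficients of the root $c(\theta)$ of $c=2\gamma+2Cc^2$ with $c(0)=0$. This root is analytic.\medskip

{\bf (iii) The series is a solution.} Set $p_j:=\sum_k\Omega_{kj}x_k+v_{y_j}$. Then $F_{ij}=\{p_i,p_j\}-\Omega_{ij}$ and $\{p_k,\,\cdot\,\}=\partial_{x_k}+\{v_{y_k},\,\cdot\,\}$. The Jacobi identity and the symmetry of $\partial_{y_k}p_j$ give, summing cyclically over $(i,j,k)$:
\begin{equation}\label{bianchi}
\sum_{\rm cycl.}\bigl(\partial_{x_k}F_{ij}+\{v_{y_k},F_{ij}\}\bigr)=0,\qquad\sum_{\rm cycl.}\partial_{y_k}F_{ij}=0.
\end{equation}
The vector fields $\{v_{y_k},\,\cdot\,\}$ have no pole and vanish at the origin.

Suppose that some $\partial^\lambda F_{ij}(0)$ has a pole. As $F$ is skew symmetric, we may assume $i<j$. Choose it with $|\lambda|$ minimal, then with $w(\lambda)$ minimal. By (i), condition (\ref{cone}) fails: $\lambda=x_k\lambda'$ with $k<i$, or $\lambda=y_k\lambda'$ with $k>j$. Apply $\partial^{\lambda'}$ at $0$ to the corresponding identity (\ref{bianchi}). This expresses $\partial^\lambda F_{ij}(0)$ as a combination, with coefficients having no pole, of other derivatives of $F$ at $0$. Each of them either has a lower order, or is obtained by replacing the index $k$ in $\lambda$ by $i$ or $j$, which lowers the weight. So none of them has a pole, a contradiction.\eop

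\begin{rem}\label{continuity}
Let $\phi$ and $\phi'$ be data. The coefficients of the solution with free part $\phi+\delta\phi'$ are polynomials in $\delta$, and the bound in (ii) is uniform for $|\delta|\leqslant1$. So this solution and its derivatives depend continuously on $\delta$, on a fixed neighbourhood of $0$.
\end{rem}

\begin{cor}\label{param3}
In cases {\bf (3')} and {\bf (3$^\C$)}, the map $\phi\mapsto g_0+\HH\widehat v$ is a bijection from the data onto $\GG$ modulo changes of chart. In case {\bf (3)}, the same holds for those data on $V_0\otimes\C$ that are real on $V_0$. The number of arbitrary functions is that stated in point {\bf (a)} of the Theorem.
\end{cor}

\pf The first claim gathers \ref{bochner}, \ref{heavenly} and \ref{goursat}. In case {\bf (3)}, analytic continuation identifies $\GG$ with the germs of case {\bf (3$^\C$)} on $V\otimes\C$ that are fixed by complex conjugation. Conjugation exchanges $V^\pm$ and preserves $g_0$, $\HH$ and the lift. So it maps solutions to solutions, by Proposition \ref{heavenly}. By uniqueness in Lemma \ref{bochner}, the chart and the function $v$ of a real germ are real. Now $\overline{e_i}=\pm Ue_{m+1-i}$, so conjugation exchanges $x_iy_j$ with $\pm x_{m+1-j}y_{m+1-i}$. It thus commutes with taking the free part. By Theorem \ref{goursat}, $v$ is real if and only if $\phi$ is.

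Let us count. Let $m_a$ be the number of indices $i\leqslant m$ with $n(i)\geqslant a$. Sorting the free monomials by the least index of an $x$, we write:
$$\phi_a=\sum_kx_k\,\phi_{a,k}(y_1,\ldots,y_k,x_k,\ldots,x_m),$$
where only those $m_a$ indices appear. This gives $m_a$ functions of $m_a+1$ variables. They are arbitrary except for the normalization, which fixes finitely many functions of fewer variables. In case {\bf (3)}, conjugation pairs the variables of $\phi_{a,k}$ with those of $\phi_{a,m+1-k}$. Up to functions of fewer variables, reality thus leaves $m_a/2$ complex series, i.e.\ $m_a$ real ones. Finally $m_a=m$ exactly for $a\leqslant b=n_\ell$, and $m=D/2$ if $\K=\R$, $m=D/4$ if $\K=\C$.\eop

\section{The generic holonomy algebra and its commutant}

We identify $h\in\hh$ with the 2-form $g_0(h\,\cdot\,,\cdot\,)$. Then $\hh$ is the space of pure 2-forms that are {\em invariant}, meaning that $I$ and $U$, when present, are skew for them.

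\begin{notation}\label{pairs}
We complexify in cases {\bf (2)} and {\bf (3)}, so that $I^2=1$. In type 1 we take $e_i=\varepsilon_i$. In type 2, $x_i$ and $y_i$ are the coordinates on $V_0$ dual to the vectors $(1\pm I)\varepsilon_i$; in type 3 they are those of \ref{xy}. The {\em basic pairs} $(\xi,\eta)$ of linear forms are:
\begin{center}
\begin{tabular}{ccc}
type 1&type 2&type 3\\\hline
$(z_i,z_j)$, $i<j$&\quad$(x_i,y_j)$, all $i,j$\quad&$(x_i+x_j,y_i+y_j)$, $i\leqslant j$
\end{tabular}
\end{center}
The {\em height} of such a pair is $a:=\min(n(i),n(j))$. For $1\leqslant k\leqslant a$, let $\beta_k=\beta_k(\xi,\eta)$ be the lift of $t^{-k}\dd\xi\wedge\dd\eta$, i.e.\ the coefficient of $t^{k-1}$ in $\pi_t^\ast(\dd\xi\wedge\dd\eta)$.
\end{notation}

\begin{lem}\label{basis}
The $\beta_k(\xi,\eta)$ form a basis of $\hh$, or of $\hh\otimes\C$ in cases {\bf (2)} and {\bf (3)}.
\end{lem}

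\pf In type 1 all 2-forms on $W_k$ are invariant. In types 2 and 3 the invariant ones are the $\sum s_{ij}\dd x_i\wedge\dd y_j$, with $(s_{ij})$ symmetric in type 3. So the forms $\dd\xi\wedge\dd\eta$ of height at least $k$ are a basis of them. Apply Proposition \ref{lift} to constant forms.\eop

\noindent{\bf Proof of point (b).} For $g\in\GG$, the holonomy algebra lies in $\hh$. By its pair symmetry, the covariant curvature tensor $R_g$ at $0$ thus lies in $\hh\otimes\hh$. If its matrix in a basis of $\hh$ is invertible, the curvature endomorphisms span $\hh$, which is then the holonomy algebra. The condition $\det R_g\neq0$ is open for the $C^2$ topology, and independent of the chart. We show that it is dense.

Adding to $g$ a symmetric field $Q$ with homogeneous quadratic coefficients adds to $R_g$ the tensor $\RR Q$ given by:
\begin{align*}
2\RR Q(X,Y,Z,Z')={}&\partial_X\partial_ZQ(Y,Z')+\partial_Y\partial_{Z'}Q(X,Z)\\
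&-\partial_Y\partial_ZQ(X,Z')-\partial_X\partial_{Z'}Q(Y,Z).
\end{align*}
Consider the following adapted fields, the sums running over the basic pairs:
$$Q:=\sum t^{-a}\,\xi\eta\,(\dd\xi\otimes\dd\eta+\dd\eta\otimes\dd\xi),\qquad q:=\tfrac14\sum t^{-a}\,\xi^2\eta^2.$$
Computing in each $(\xi,\eta)$-plane gives $\RR Q=-\sum t^{-a}(\dd\xi\wedge\dd\eta)^{\otimes2}$. As $\RR$ commutes with the lift:
$$\RR\widehat Q=-\sum_{(\xi,\eta)}\ \sum_{k=1}^a\beta_k\otimes\beta_{a+1-k}.$$
In the basis of Lemma \ref{basis} this is minus a permutation matrix, so $\det\RR\widehat Q\neq0$.

We now deform $g$ inside $\GG$, leaving cases {\bf (2)} and {\bf (3)} aside first. In type 1, replace $B$ by $B+\delta Q$. In type 2, replace $u$ by $u+\delta q$, noting that $\HH q=Q$. In type 3, add to $\phi$ the free part of $\delta q$. This adds $\delta q$ to the quartic part of $v$, because $q_{x_iy_j}=q_{x_jy_i}$ and the products in (\ref{rec}) vanish in degree four. In each type we get metrics $g_\delta\in\GG$, tending to $g$ with all derivatives on a fixed neighbourhood of $0$ (see \ref{continuity}), with:
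$$R_{g_\delta}=R_g+\delta\,\RR\widehat Q.$$
So $\det R_{g_\delta}$ is a non zero polynomial in $\delta$, and does not vanish for small $\delta\neq0$.

In cases {\bf (2)} and {\bf (3)} we need a real substitute for $q$. The deformation above works with any adapted polynomial of bidegree $(2,2)$ in case {\bf (2)}, and with the quartic part of any solution in case {\bf (3)}. Both vector spaces contain $q$ and are stable by conjugation, so they contain the real and imaginary parts $q'$ and $q''$ of $q$. The polynomial $\theta\mapsto\det\RR\HH(\widehat{q'}+\theta\widehat{q''})$ is not zero at $\theta={\rm i}$, hence not zero at some real $\theta$. We use $q'+\theta q''$ instead of $q$.\eop

\noindent{\bf Proof of point (c).} By \ref{classical} (iii), $\ee$ is the algebra of real endomorphisms $T$ of $V$ commuting with $\hh$. It contains $\Lambda:=\sss[N]$. We use the notation of Lemma \ref{normal}, and take $T\in\ee$.\medskip

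{\bf Types 2 and 3.} The $\Lambda$-module $V_1$ is free. For $c\in\Lambda$ skew adjoint, let $\rho(c)$ be $\lambda\varepsilon_1\mapsto\lambda c\,\varepsilon_1$ on $V_1$, and zero on $V_1^\perp$. Commutators in $\Lambda$ are skew adjoint, so $\lambda\mapsto g_0(\varepsilon_1,\lambda\varepsilon_1)$ vanishes on them. It follows that $\rho(c)\in\hh$. As $\pm\rho(I)^2$ is the projection onto $V_1$, we have $T\varepsilon_1\in\Lambda\varepsilon_1$. Subtracting from $T$ an element of $\Lambda$, we may assume that $T\varepsilon_1=0$.

The space $\ker T$ is stable by $\hh$. So it contains $c\,\varepsilon_1$ and $cI\varepsilon_1$ for all skew adjoint $c$, and these vectors span $V_1$. For $X\in V_1^\perp$, let $f$ be $\lambda\varepsilon_1\mapsto\lambda X$ on $V_1$, and zero on $V_1^\perp$. Then $f-f^\ast\in\hh$ maps $\varepsilon_1$ to $X$, so $X\in\ker T$. Hence $T=0$, and $\ee=\Lambda$.\medskip

{\bf Type 1.} By Lemma \ref{basis}, $\hh$ is spanned over $\Lambda=\K[N]$ by the $\Lambda$-linear maps $h_{ij}$, $i<j$, given by:
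$$h_{ij}\varepsilon_i=\varepsilon_j,\qquad h_{ij}\varepsilon_j=-\sigma_i\sigma_jN^{n_i-n_j}\varepsilon_i,\qquad h_{ij}\varepsilon_k=0\ \text{ otherwise.}$$
So $K:=\hh V$ equals $\ker N^{n_2}$, and the common kernel of $\hh$ is $K^\perp=\im N^{n_2}$. Thus $\nn_0$ is the set of $A\in\End_\R V$ with $A\hh=\hh A=0$, and lies in $\ee$. So does $N^{n_3}\hh$, because $N^{n_3}h_{ij}=0$ unless $(i,j)=(1,2)$.

For the reverse inclusion we may assume that $n_2>0$, since otherwise $\nn_0=\End_\R V$. The map $T$ preserves $K=\hh V$, and is $\Lambda$-linear on it because $\Lambda\hh=\hh$. For $j\geqslant3$ we have $h_{1j}T\varepsilon_2=Th_{1j}\varepsilon_2=0$, so $T\varepsilon_2$ has no component on $V_j$. Subtracting from $T$ an element of $\Lambda$, we may assume that $T\varepsilon_2\in V_1$. Then $N^{n_2-n_3}T\varepsilon_2=0$: this is clear if $n_3=0$, and otherwise this vector is $\pm Th_{23}^2\varepsilon_2=\pm h_{23}^2T\varepsilon_2=0$. Therefore:
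$$T\varepsilon_2\in N^{n_1-n_2+n_3}V_1=\Lambda N^{n_3}h_{12}\,\varepsilon_2.$$
Subtracting an element of $N^{n_3}\hh$, we may assume that $T\varepsilon_2=0$. Now $K$ is spanned over $\Lambda$ by $\varepsilon_2$, $h_{12}\varepsilon_2$ and the $h_{2j}\varepsilon_2$. So $T$ vanishes on $K$, whence $\hh T=T\hh=0$ and $T\in\nn_0$.\eop

\begin{rem}
In case {\bf (1$^\C$)} with $n_1>n_2$, the space $\nn_0$ contains antilinear maps. They are parallel, and must be added to the formula of \cite{B1}, 4.5 (b2), which lists only the complex linear ones.
\end{rem}

\begin{rem}
Point (c) also tells when the generic metric is decomposable, i.e.\ when $\ee$ has a self adjoint idempotent other than $0$ and $1$. There is none in types 2 and 3, where the self adjoint part of $\ee$ is $\K[N]$. Type 1 splits into three cases.\smallskip

-- If $n_1=n_2$ and $n_3=0$, then $h_{12}^2=\pm1$ and $\ee=\K[h_{12},N]$. The metric is in fact of type 2.\smallskip

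-- In the other cases where $n_1\leqslant2n_2$, $\nn_0$ is an ideal of square zero, and $\ee/\nn_0$ is generated over $\K$ by the commuting nilpotent elements $N$ and $N^{n_3}h_{12}$. So $\ee$ is the sum of $\K$ and of its radical, and the metric is indecomposable.\smallskip

-- If $n_1>2n_2$, the $N^k\varepsilon_1$ with $n_2\leqslant k<n_1-n_2$ are killed by $\hh$, and their Gram matrix is antidiagonal with entries $\sigma_1$. They give a flat factor of dimension $n_1-2n_2$. On its orthogonal, the formulas for the $h_{ij}$ are those of the sizes $(2n_2,n_2,n_3,\ldots)$.
\end{rem}

\end{document}
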